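\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm i}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{\bf Out-of-Plane Gap Solitons in 2D Photonic Crystals:\\
Existence in Every Gap and Coupled Mode Asymptotics without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Out-of-plane gap solitons are localized solutions of a curl-curl equation with
periodic coefficients and a Kerr nonlinearity. For focusing media we prove that
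an exponentially localized soliton of least action exists at every frequency in
every spectral gap. The coefficients need only be bounded and measurable, and
the result also holds for 3D crystals. We then justify the coupled mode
equations (CMEs) of Dohnal and D\"orfler for piecewise H\"older media with a
nonlinearity of arbitrary sign. Solitons of slowly varying envelope size
bifurcate from a gap edge if and only if an explicit quartic form takes a value
of the correct sign. In that case there are solitons which approach ground
states of the CMEs at an algebraic rate. No symmetry of the crystal, simplicity
of the edge eigenvalue, or nondegeneracy of a CME solution is assumed. Every CME
solution that is nondegenerate up to the symmetries of the CMEs persists with a
first order error.
\end{abstract}

\section{Introduction}

In normalized units, an electromagnetic field in a lossless isotropic Kerr
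medium obeys
\[
 \partial_t\mathbf D=\nabla\times\mathbf H,\quad
 \partial_t\mathbf H=-\nabla\times\mathbf E,\quad
 \nabla\cdot\mathbf D=\nabla\cdot\mathbf H=0,\quad
 \mathbf D=\eta\mathbf E+\chi(\mathbf E\cdot\mathbf E)\mathbf E .
\]
In a 2D photonic crystal the permittivity $\eta$ and the cubic susceptibility
$\chi$ depend only on $x=(x_1,x_2)$ and are periodic with respect to a lattice
$\Lambda$. We scale lengths so that the periodicity cell $U$ has measure one.
Throughout, $\eta$ and $\chi$ are real, bounded and measurable, and
$\operatorname{ess\,inf}\eta>0$.

A beam traveling along the $x_3$-axis has the form
$\mathbf E=e^{\ri(\kappa x_3-\omega t)}E(x)+\text{c.c.}$ with $\kappa\ne0$ and
$\omega>0$. Keeping only the fundamental harmonic, as in \cite{DD}, gives
\begin{equation}\label{maxw}
 (L-\omega^2\eta)E=\omega^2P(E),\qquad
 P(E)=\chi\big(2|E|^2E+(E\cdot E)\overline E\big),
\end{equation}
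where $L=\nabla'\times\nabla'\times$,
$\nabla'=(\partial_1,\partial_2,\ri\kappa)$, and the dot product is bilinear. Let
$V=\{E\in L^2:\nabla'\times E\in L^2\}$. By a \emph{gap soliton} we mean a
nonzero distributional solution of \eqref{maxw}, with $\omega$ in a spectral
gap, such that $e^{a|x|}E\in V$ for some $a>0$.

Dohnal and D\"orfler \cite{DD} formally derived \emph{coupled mode equations}
(CMEs) for the envelopes of gap solitons at a distance $\eps^2$ from a gap edge.
They also expressed the expectation that \eqref{maxw} has localized solutions
at every frequency in a gap. The closest rigorous result is due to Dohnal and
Romani \cite{DR}, who repeat this expectation and justify the CMEs with an
$O(\eps)$ error in $H^2$. They assume that the crystal is even in $x$, that the
edge eigenvalues are simple, and that the CMEs have a nondegenerate solution
with $A(y)=\overline{A(-y)}$. Their $H^2$ theory excludes material interfaces,
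and hence the crystal used in \cite{DD}. We prove the following.
\begin{itemize}
\item If $\chi\ge0$ and $\chi>0$ on some ball, gap solitons exist at
\emph{every} frequency in \emph{every} gap (Theorem~\ref{T1}). No smoothness,
symmetry or condition on the bands is needed.
\item At a gap edge of a piecewise H\"older crystal, a sign condition on the
Bloch waves is necessary and sufficient for the bifurcation of solitons of
envelope size. When it holds, there are solitons approximated by ground states
of the CMEs (Theorem~\ref{T2}). All four restrictions above are removed.
\item In the same setting every nondegenerate CME solution persists, up to a
symmetry of the CMEs, with error $O(\eps)$ (Theorem~\ref{T3}).
\end{itemize}

For the periodic nonlinear Schr\"odinger equation, existence throughout a gap
is classical \cite{Pa}. Bifurcation from an edge was studied variationally in
\cite{HKS}, and envelope approximations were justified under symmetry
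assumptions in \cite{DPS,DU,IW}. For Maxwell's equations the variational results
known to us do not cover a general periodic permittivity. Mederski and Reichel
\cite{MR} treat traveling waves when $\eta$ is asymptotically constant and
$\omega^2\sup\eta<\kappa^2$. The paper \cite{BDPR} assumes cylindrical symmetry,
and the whole space result of Mandel \cite{Ma} has constant permittivity. The
works \cite{BM,Bi} concern bounded domains and rely on an $L^p$ embedding, $p>2$,
for fields with $\operatorname{div}(\eta u)=0$. For merely bounded $\eta$ such
fields need not lie in $L^4$.

We use the reduction to the positive spectral subspace from \cite{BM,MR}, but
replace the embedding by a small gradient correction (Lemma~\ref{LPi}). Near an
edge we split the resolvent in the spirit of Birman and Suslina \cite{BS}. The
splitting is symmetric, so the reduced problem has an action functional. This
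takes over the role that parity plays in \cite{DR}.

Section~\ref{S2} contains the linear theory, and Section~\ref{S3} proves
existence in every gap. Section~\ref{S4} treats the CMEs and ends with examples.

\section{Linear Band Structure}\label{S2}

In Sections \ref{S21}, \ref{S22} and \ref{S3} the dimension $d$ is $2$ or $3$.
For $d=3$ the lattice has rank three, $\nabla'=\nabla$, and \eqref{maxw}
describes a standing wave. We write $\ri\xi'$ for the symbol of $\nabla'$,
$\ip\cdot\cdot$ for the $L^2$ product, $\|\cdot\|_p$ for the $L^p$ norm, and $D_r$
for the ball of radius $r$ about $0$. For $d=2$ the ordinary gradient of a scalar
is given the third component $0$.

\subsection{The Maxwell operator}\label{S21}

The form $\|\nabla'\times u\|_2^2$ on $V$ defines a self-adjoint operator
$M=\eta^{-1}L\ge0$ in $L^2$ with the product $\ip{\eta\,\cdot}{\cdot}$. A frequency
$\omega>0$ \emph{lies in a gap} if $\omega^2\notin\sigma(M)$. Then
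$V=V^+\oplus V^-$, according to the spectrum above and below $\omega^2$. The form
of $|M-\omega^2|$ defines an equivalent real inner product $(\cdot,\cdot)$ on $V$,
with norm $\|\cdot\|$, and
\[
 Q(z,h):=\re\big[\ip{\nabla'\times z}{\nabla'\times h}-\omega^2\ip{\eta z}{h}\big]
 =(z^+,h^+)-(z^-,h^-).
\]
All gradients $\nabla'\phi$, $\phi\in H^1$, lie in $\ker M\subset V^-$. Hence
$\nabla'\cdot(\eta u)=0$ for $u\in V^+$.

\subsection{Gradient corrections}\label{S22}

For $\tau>0$ and $u\in V$ put
\[
 \phi_\tau u=(\nabla'\cdot\nabla'-\tau^2)^{-1}\nabla'\cdot u,\qquad
 \Pi_\tau u=u-\nabla'\phi_\tau u .
\]
In Fourier variables,
\begin{equation}\label{symb}
 \widehat{\nabla'\phi_\tau u}=\frac{\xi'(\xi'\cdot\hat u)}{|\xi'|^2+\tau^2},\qquad
 \widehat{\Pi_\tau u}=\frac{\tau^2\hat u-\xi'\times(\xi'\times\hat u)}{|\xi'|^2+\tau^2}.
\end{equation}
Thus $\phi_\tau$ and $\Pi_\tau$ map $V$ boundedly into $H^1$, and $H^1\subset L^4$.
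For $d=2$ we may also take $\tau=0$, since $\kappa\neq0$. Then
$\nabla'\cdot\Pi_0u=0$.

\begin{lemma}\label{LPi}
Let $\omega$ lie in a gap. For $\tau$ large enough, $\Pi=\Pi_\tau$ satisfies
\[
 (\Pi u)^+=u,\qquad \|(\Pi u)^-\|\le\tfrac12\|u\|\qquad\text{for all }u\in V^+ .
\]
\end{lemma}

\begin{proof}
The first identity holds because gradients lie in $V^-$. It remains to show
that $\|\nabla'\phi_\tau u\|_2\le o(1)\|u\|$ as $\tau\to\infty$, uniformly on $V^+$.

We first recall an interior form of the compactness theorem of \cite{Web}. Fix
$r$ with $\overline U+D_1\subset D_r$. Suppose that $u_n$ and $\nabla'\times u_n$
tend weakly to $0$ in $L^2(D_{2r})$ and that $\nabla'\cdot(\eta u_n)=0$. Let
$\zeta\in C_c^\infty(D_{2r})$ equal $1$ on $D_r$, and set $f_n=\zeta u_n$. Then
\[
 \ip{\eta f_n}{f_n}=\ip{\eta f_n}{\Pi_1f_n}-\ip{\eta u_n\cdot\nabla\zeta}{\phi_1f_n}\to0
\]
by Rellich's theorem. So bounded subsets of $H(\mathrm{curl},D_{2r})$ on which
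$\nabla'\cdot(\eta u)=0$ are precompact in $L^2(D_r)$. Consequently there is a
modulus of continuity $\mu$ such that, for these fields and $|y|\le1$,
\[
 \|u(\cdot+y)-u\|_{L^2(U)}\le\mu(|y|)\,\|u\|_{H(\mathrm{curl},D_{2r})}.
\]
Summing the squares over all lattice translates gives
$\|u(\cdot+y)-u\|_2\le C\mu(|y|)\|u\|$ on $V^+$. By Plancherel's theorem and
averaging over $|y|\le1/s$, we get $\|\hat u\|_{L^2(|\xi|>s)}\le C\mu(1/s)\|u\|$
for $s\ge1$. Now \eqref{symb} yields
\[
 \|\nabla'\phi_\tau u\|_2\le C\big(s^2\tau^{-2}+\mu(1/s)\big)\|u\| .
\]
Choose first $s$ and then $\tau$ large.
\end{proof}

\subsection{Bloch waves at a gap edge}\label{S23}

Let $d=2$, let $\Lambda^*$ be the reciprocal lattice, and let $\mathbb B$ be the
Brillouin zone. With the unitary Fourier transform, the Bloch transform
$\tilde f(k;x)=\sum_{K\in\Lambda^*}\hat f(k+K)e^{\ri K\cdot x}$ is unitary onto
$L^2(\mathbb B\times U)$. It decomposes $M$ into the operators $M(k)$ with forms
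$\|(\nabla'+\ri k)\times p\|^2_{L^2(U)}$ on periodic fields. The nonzero spectrum of
$M(k)$ consists of eigenvalues $\omega_n(k)^2$ of finite multiplicity, see
\cite[Sec.~2]{DR}. The forms have a common domain and are polynomial in $k$, so
analytic perturbation theory applies \cite[Ch.~VII]{Ka}.

Let $\omega_*>0$ be a gap edge. Choose $\Omega=\pm1$ so that
$\omega=\omega_*+\Omega\eps^2$ lies in the gap for small $\eps>0$. We assume:
\begin{itemize}
\item[(A1)] The bands attain $\omega_*$ on a finite set
$\mathcal K\subset\R^2/\Lambda^*$, and
$|\omega_n(k)-\omega_*|\ge c\dist(k,\mathcal K)^2$ for some $c>0$ and all $n,k$.
\end{itemize}
This follows from the band assumptions of \cite{DD}. It allows multiple
eigenvalues and bands that are not twice differentiable.

List the points of $\mathcal K$ according to multiplicity as
$k^{(1)},\dots,k^{(N)}$, using one representative for each point. Let
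$u_j=p_je^{\ri k^{(j)}\cdot x}$ be corresponding Bloch waves, where the $p_j$
belonging to one point are orthonormal in $L^2(U,\eta\,dx)$.

Fix $k_*\in\mathcal K$. Near $k_*$, the spectral subspace of $M(k)$ for the
eigenvalues near $\omega_*^2$ has an analytic orthonormal basis $p_j(k)$ with
$p_j(k_*)=p_j$. Let $W(k)$ be the Hermitian matrix of $M(k)^{1/2}$ in this basis.
By (A1), $-\Omega(W(k_*+\ell)-\omega_*)\ge c|\ell|^2$. The linear Taylor term
therefore vanishes, and
\begin{equation}\label{q}
 W(k_*+\ell)=\omega_*+q(\ell)+O(|\ell|^3),\qquad -\Omega q(\ell)\ge c|\ell|^2,
\end{equation}
with $q$ quadratic in $\ell$. We collect these blocks into one $N\times N$ matrix,
again called $q(\ell)$. For a simple eigenvalue the block is
$\frac12\ell^T\partial_k^2\omega_n(k_*)\ell$.

\section{Gap Solitons in Every Spectral Gap}\label{S3}

Let
\[
 F(E)=\tfrac12|E|^4+\tfrac14|E\cdot E|^2
 =\frac1\pi\int_0^{2\pi}|\re(e^{\ri t}E)|^4\,dt .
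\]
This function is convex, and $\chi\,dF(E)h=\re(P(E)\cdot\overline h)$. For
$\chi\ge0$ we have
\begin{equation}\label{Pb}
 |P(E)|\le3\chi|E|^3,\qquad \re(P(E)\cdot\overline E)=4\chi F(E)\ge2\chi|E|^4 .
\end{equation}
On the reflexive space $Z=\{z\in V:\chi^{1/4}z\in L^4\}$ we define the \emph{action}
\[
 J(z)=\tfrac12Q(z,z)-\Psi(z),\qquad \Psi(z)=\omega^2\int\chi F(z)\,dx .
\]
It is of class $C^1$, and its critical points solve \eqref{maxw}.

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$, $\chi\ge0$, and $\chi>0$ a.e.\ on some ball. For every $\omega$
in a gap, $J$ has a nonzero critical point whose action is least among all
nonzero critical points. Every nonzero critical point is a gap soliton.
\end{theorem}

For $d=2$ the theorem is never vacuous. If $u$ is $\eta$-orthogonal to all
gradients, then
$\ip{\eta u}{u}\le\ip{\eta\Pi_0u}{\Pi_0u}\le\|\eta\|_\infty\kappa^{-2}\|\nabla'\times u\|_2^2$.
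So all $\omega<|\kappa|\,\|\eta\|_\infty^{-1/2}$ lie in a gap.

\subsection{The reduced action}

Fix $\Pi$ as in Lemma~\ref{LPi}, and let $I(z)=\frac12\|z^-\|^2+\Psi(z)$. For
$u\in V^+$ the closed affine space $\{z\in Z:z^+=u\}$ contains $\Pi u$. On it $I$ is
continuous, coercive and strictly convex, so it has a unique minimizer $m(u)$.
This minimizer is characterized by $I'(m(u))=0$ on $Z\cap V^-$. Put
$\hat I=I\circ m$ and
\[
 \hat J(u)=J(m(u))=\tfrac12\|u\|^2-\hat I(u).
\]

For $v\in V^+$ we have $m(u+v)-m(u)-\Pi v\in Z\cap V^-$. Convexity and minimality
therefore give
\[
 \hat I(u)+I'(m(u))\Pi v\le\hat I(u+v)\le I(m(u)+\Pi v).
\]
Hence $\hat I$ is Fr\'echet differentiable with $\hat I'(u)v=I'(m(u))\Pi v$. It is
also convex, so its derivative is continuous \cite[Ch.~2]{Ph}. Since
$h-\Pi h^+\in Z\cap V^-$ for $h\in Z$, we obtain
\begin{equation}\label{red}
 J'(m(u))h=\hat J'(u)h^+\qquad\text{for all }h\in Z .
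\end{equation}
Thus $m$ maps the critical points of $\hat J$ bijectively onto those of $J$.

\begin{lemma}\label{LMP}
There is a sequence $u_n\in V^+$ with $\hat J(u_n)\to c>0$ and $\hat J'(u_n)\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LPi}, $\hat J(u)\ge J(\Pi u)\ge\frac38\|u\|^2-C\|u\|^4$. By the
mountain pass theorem without the Palais--Smale condition \cite{Wi}, it suffices
to find a point where $\hat J<0$.

Suppose that $\hat J\ge0$. Let $\varphi$ be a test field supported in the ball on
which $\chi>0$. Put $u=\varphi^+$ and $v_t=m(tu)^-/t$. The inequality
$\hat J(tu)\ge0$ reads
\[
 \|v_t\|^2+2t^2\Psi(u+v_t)\le\|u\|^2 .
\]
A weak limit $v\in V^-$ as $t\to\infty$ satisfies $\|v\|\le\|\varphi\|$ and
$\Psi(u+v)=0$. So $u+v=0$ on the ball. The operator $M$ is bounded by $\omega^2$
on $V^-$, and therefore
\[
 \|\nabla'\times\varphi\|_2^2=\ip{\nabla'\times(\varphi^--v)}{\nabla'\times\varphi}
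 =\ip{\eta M(\varphi^--v)}{\varphi}\le C\|\varphi\|\,\|\varphi\|_2 .
\]
This fails for rapidly oscillating transverse fields $\varphi$.
\end{proof}

\subsection{Compactness}

Let $z=m(u)$ and $\hat J(u)\ge0$. Then $\|z^-\|^2+2\Psi(z)\le\|u\|^2$. Take $h=z$
and $h=\Pi u$ in \eqref{red}. Using Lemma~\ref{LPi}, \eqref{Pb} and H\"older's
inequality, we find
\begin{equation}\label{apr}
 \Psi(z)=\hat J(u)-\tfrac12\hat J'(u)u,\qquad
 \tfrac12\|u\|^2\le\hat J'(u)u+C\Psi(z)^{3/4}\|\Pi u\|_4 .
\end{equation}

\begin{lemma}\label{LPS}
If $\hat J(u_n)\to c>0$ and $\hat J'(u_n)\to0$, then $J$ has a critical point
$z\ne0$ with $J(z)\le c$.
\end{lemma}

\begin{proof}
Let $z_n=m(u_n)$. By \eqref{apr}, $\Psi(z_n)\le C(1+\|u_n\|)$, and then
$\|u_n\|\le C(1+\|u_n\|)^{3/4}$. So $z_n$ is bounded in $Z$ and $\Psi(z_n)\to c$.

Since $\liminf\|u_n\|^2\ge2c$, \eqref{apr} also shows that $\|\Pi u_n\|_4$ stays
away from zero. The sequence $\Pi u_n$ is bounded in $H^1$, so Lions' lemma
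\cite[Lemma~1.21]{Wi} applies. After lattice translations and passage to a
subsequence, $\Pi u_n$ has a nonzero weak limit and $z_n\rightharpoonup z$ in $Z$.
In particular $z^+\neq0$.

We next show that $z_n\to z$ in $L^2_{\rm loc}$ by a div-curl argument (compare
\cite{Ma}). Let $0\le\zeta\in C_c^\infty$ and $\psi_n=\phi_\tau(z_n-z)$. Then
\[
 h_n:=\nabla'(\zeta\psi_n)=\zeta(z_n-z)+r_n,\qquad
 r_n=\psi_n\nabla\zeta-\zeta\,\Pi(z_n-z).
\]
Both $\psi_n$ and $\Pi(z_n-z)$ tend weakly to zero in $H^1$, so $r_n\to0$ in
$L^2\cap L^4$. The gradient $h_n$ lies in $Z\cap V^-$, and \eqref{red} gives
$\re\ip{\eta z_n+P(z_n)}{h_n}=0$. By the monotonicity of $P$,
\[
 \int\zeta\eta|z_n-z|^2\le
 -\re\ip{\eta z_n+P(z_n)}{r_n}-\re\ip{\eta z+P(z)}{\zeta(z_n-z)}\to0 .
\]

Along a subsequence $z_n\to z$ a.e. Hence the bounded sequence
$\chi^{-1/4}P(z_n)$, set to zero where $\chi=0$, converges weakly in $L^{4/3}$ to
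$\chi^{-1/4}P(z)$. It follows that $J'(z)=0$, and
$J(z)=\Psi(z)\le\lim\Psi(z_n)=c$.
\end{proof}

\subsection{Exponential localization}

The next lemma adapts the weight method of Agmon \cite{Ag}. In its first case
$E$ may be unbounded, and the sign of $\chi$ compensates for this.

\begin{lemma}\label{Ldec}
Let $\omega$ lie in a gap. Suppose that either $\chi\ge0$ and $E\in Z$ is a
critical point of $J$, or $E\in V\cap L^\infty$ solves \eqref{maxw} and tends to
zero at infinity. Then $e^{a|x|}E\in V$ for some $a>0$.
\end{lemma}

\begin{proof}
Let $0<a\le1$, and let $\zeta$ be a cutoff with values in $[0,1]$ that is $0$ on
$D_r$ and $1$ outside $D_{r+1}$. Set
\[
 \varrho=\zeta e^{a\min\{|x|,n\}},\qquad z=\varrho E,\qquad h=2\Pi z^+-z .
\]
Then $\|h\|\le C\|z\|$, and by Lemma~\ref{LPi}
\[
 Q(z,h)=\|z\|^2-2(z^-,(\Pi z^+)^-)\ge\tfrac12\|z\|^2 .
\]
We have $|\nabla\varrho|\le a\varrho+C_r$, where $C_r$ denotes constants
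independent of $n$. Using also
$\varrho\nabla'\times E=\nabla'\times z-\nabla\varrho\times E$, we get
\[
 |Q(z,h)-Q(E,\varrho h)|\le\int|\nabla\varrho|\big(|E||\nabla'\times h|+|\nabla'\times E||h|\big)
 \le(Ca\|z\|+C_r)\|z\| .
\]
In the first case $\varrho h\in Z$. The equation, \eqref{Pb} and
$6st-2s^2\le\frac92t^2$ give
\begin{align*}
 Q(E,\varrho h)&\le\omega^2\int_{|x|>r}\chi\big(6\varrho|E|^3|\Pi z^+|-2\varrho^2|E|^4\big)\\
 &\le\tfrac92\omega^2\int_{|x|>r}\chi|E|^2|\Pi z^+|^2
 \le C\Big(\int_{|x|>r}\chi|E|^4\Big)^{1/2}\|z\|^2 .
\end{align*}
In the second case $Q(E,\varrho h)\le C\sup_{|x|>r}|E|^2\,\|z\|^2$. In both cases,
taking $a$ small and $r$ large gives $\|z\|\le C_r$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemmas \ref{LMP} and \ref{LPS} give a nonzero critical point. Every such point
is of the form $z=m(u)$ with $u\ne0$, and $J(z)=\Psi(z)\ge0$. By \eqref{apr},
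\[
 (2J(z))^{1/2}\le\|u\|\le CJ(z)^{3/4}.
\]
So the infimum of $J$ over nonzero critical points is positive. Lemma~\ref{LPS},
applied to a minimizing sequence of critical points, shows that it is attained.
Lemma~\ref{Ldec} gives the decay.
\end{proof}

\section{Coupled Mode Equations near Gap Edges}\label{S4}

\subsection{Slowly varying envelopes}

From now on $d=2$, $\omega=\omega_*+\Omega\eps^2$, and $\chi$ may change sign. In
addition to (A1) we assume:
\begin{itemize}
\item[(A2)] There are finitely many bounded $C^2$ domains whose lattice
translates are pairwise disjoint. Their closures may touch. Call these
translates, and the complement of the closure of their union, the \emph{pieces}.
For some $\alpha\in(0,\frac15]$, $\eta$ and $\chi$ are $C^\alpha$ on each piece,
with finite norm.
\end{itemize}
The Bloch waves and their curls are then bounded (Lemma~\ref{Lreg}). For
$A=(A_1,\dots,A_N)$ the envelope ansatz is
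\[
 E_\eps[A](x)=\eps\sum_{j=1}^NA_j(\eps x)u_j(x).
\]
Its $L^2$ norm is of order one. The CMEs read
\begin{equation}\label{cme}
 \Omega A-q(-\ri\nabla)A+\CN(A)=0,\qquad
 \CN_j(A)=\sum I_{a,b,c,j}A_aA_b\overline{A_c}.
\end{equation}
The sum runs over all $a,b,c$ with $k^{(a)}+k^{(b)}-k^{(c)}-k^{(j)}\in\Lambda^*$, and
\[
 I_{a,b,c,j}=\frac{\omega_*}2\int_U\chi\big[2(u_a\cdot\overline{u_c})u_b
 +(u_a\cdot u_b)\overline{u_c}\big]\cdot\overline{u_j}\,dx .
\]
For simple eigenvalues this is the system of \cite{DD}. At a multiple eigenvalue
$q$ may couple the components linearly.

The nonlinearity $\CN$ is the real gradient of the quartic form
\[
 \CF(z)=\frac{\omega_*}2\lim_{r\to\infty}\frac1{|D_r|}\int_{D_r}\chi F\Big(\sum_jz_ju_j\Big)dx,
 \qquad z\in\C^N .
\]
In this section $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\CH=H^1(\R^2,\C^N)$ with
\[
 (A,B)=\re\ip{(1-\Omega q(-\ri\nabla))A}{B}.
\]
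By \eqref{q} this is an equivalent inner product. The solutions of \eqref{cme}
in $\CH$ are the critical points of
\[
 \CJ_0(A)=\tfrac12\|A\|^2-\Phi_0(A),\qquad \Phi_0(A)=-\Omega\int\CF(A)\,dy .
\]
They satisfy $\|A\|^2=4\Phi_0(A)=4\CJ_0(A)$. A \emph{ground state} is a nonzero
solution with least $\CJ_0$.

\begin{theorem}\label{T2}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[\rm(i)] Let $\Omega\CF(z)<0$ for some $z\in\C^N$. Then \eqref{cme} has ground
states, and there are $C>0$ and $\theta\in(0,1]$ with the following property. For
every small $\eps>0$ there are a gap soliton $E$ and a ground state $A$, both
depending on $\eps$, such that
\begin{gather}
 \|E\|_2+\eps^{-1}\|E\|_\infty\le C,\label{size}\\
 \|E-E_\eps[A]\|_V\le C\eps^\theta .\notag
\end{gather}
\item[\rm(ii)] Let $\Omega\CF\ge0$ on $\C^N$. Then for every $C>0$ and all
sufficiently small $\eps$, \eqref{maxw} has no nonzero solution in $V$ that
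satisfies \eqref{size}.
\end{itemize}
\end{theorem}

The unitary $N\times N$ matrices that commute with all $q(\ell)$ and preserve
$\CF$ form a compact Lie group. Let $\mathsf G$ be its identity component. We call
a solution $A\ne0$ of \eqref{cme} \emph{nondegenerate} if $\ker\CJ_0''(A)$ is
spanned over $\R$ by $\partial_1A$, $\partial_2A$ and the fields $\xi A$ with $\xi$ in
the Lie algebra of $\mathsf G$.

\begin{theorem}\label{T3}
Assume {\rm(A1)} and {\rm(A2)}, and let $A\in\CH$ be a nondegenerate solution of
\eqref{cme}. For every small $\eps>0$ there are $g\in\mathsf G$ and a gap soliton
$E$ satisfying \eqref{size} and
\[
 \|E-E_\eps[gA]\|_V\le C\eps .
\]
If the kernel is spanned by $\partial_1A$, $\partial_2A$ and $\ri A$, one can take
$g=1$.
\end{theorem}

\subsection{Linear estimates}

For an open set $D$ let $\|f\|_{Y(D)}$ be the largest of the norms
$\|f\|_{C^\alpha(G\cap D)}$ over the pieces $G$. Fix $r$ with $\overline U\subset D_r$,
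and define the Banach space $X^p$ by the norm
\[
 \|f\|_{X^p}=\big\|\big(\|f\|_{Y(D_r+R)}\big)_{R\in\Lambda}\big\|_{\ell^p}.
\]
Enlarging $r$ gives an equivalent norm. We have
\begin{equation}\label{alg}
 \|f\|_p\le C\|f\|_{X^p},\quad \|f\|_{X^p}\le\|f\|_{X^2}\ (p\ge2),\quad
 \|f_1f_2f_3\|_{X^2}\le C\prod_i\|f_i\|_{X^6},
\end{equation}
and multiplication by an element of $X^\infty$ is bounded on $X^p$.

We use the interior estimate of Li and Vogelius \cite{LV} and Li and Nirenberg
\cite[Theorem~1.1 and Remark~1.2]{LN}; see also \cite[Corollary~1.2]{DX}. Under
(A2), every $H^1$ solution of $\operatorname{div}(\eta\nabla\phi+g)=f$ in $D_{2r}$
satisfies
\begin{equation}\label{LN}
 \|\phi\|_{Y(D_r)}+\|\nabla\phi\|_{Y(D_r)}\le
 C\big(\|\phi\|_{L^2(D_{2r})}+\|g\|_{Y(D_{2r})}+\|f\|_{L^\infty(D_{2r})}\big).
\end{equation}
The constant does not depend on the distances between the interfaces. As noted
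in those references, touching inclusions are therefore covered by approximation.

\begin{lemma}\label{Lreg}
Let $w\in V$, $f,g\in X^2$ and $(L-\omega^2\eta)w=f+\nabla'\times g$. Then, uniformly
for small $\eps$,
\[
 \|w\|_V+\|w\|_{X^2}\le C\big(\|w\|_2+\|f\|_{X^2}+\|g\|_{X^2}\big).
\]
Moreover, $u_j$ and $\nabla'\times u_j$ belong to $X^\infty$.
\end{lemma}

\begin{proof}
Testing with $w$ bounds $\|w\|_V$. Write $w=v+\nabla'\phi$ with $v=\Pi_0w$, so that
$\|v\|_2+\|\phi\|_{H^1}\le C\|w\|_2$. Since $\nabla'\cdot v=0$,
\[
 (\kappa^2-\Delta)v=\omega^2\eta w+f+\nabla'\times g .
\]
The interior $W^{1,4}$ estimate for the Laplacian and $W^{1,4}\subset C^{1/2}$ give
\[
 \|v\|_{C^\alpha(D_{3r})}\le C\big(\|v\|_{L^2(D_{4r})}+\|w\|_{L^2(D_{4r})}
 +\|f\|_{Y(D_{4r})}+\|g\|_{Y(D_{4r})}\big).
\]
Now apply $\nabla'\cdot$ to the equation for $w$. With $b=\eta v+\omega^{-2}f$ this
yields
\[
 \operatorname{div}\big(\eta\nabla\phi+(b_1,b_2)\big)=\kappa^2\eta\phi-\ri\kappa b_3 .
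\]
Local boundedness \cite[Theorem~8.17]{GT}, for the real and imaginary parts, gives
$\|\phi\|_{L^\infty(D_{2r})}\le C(\|\phi\|_{L^2(D_{3r})}+\|b\|_{L^\infty(D_{3r})})$.
Then \eqref{LN} bounds $\|\nabla'\phi\|_{Y(D_r)}$. Summing the squares of these
bounds over the lattice proves the estimate.

The same local argument applies to $u_j$, whose Helmholtz decomposition is defined
by Fourier series. Finally,
$(\kappa^2-\Delta)\nabla'\times u_j=\omega_*^2\nabla'\times(\eta u_j)$, so
$\nabla'\times u_j\in W^{1,4}_{\rm loc}$. Quasiperiodicity makes the bounds uniform.
\end{proof}

Choose $\delta>0$ so that the discs of radius $\delta$ about the points of
$\mathcal K+\Lambda^*$ are disjoint and the bases $p_j(k)$ are defined on their
closures. Let $\Theta_\eps$ be the Fourier cutoff to $|\xi|<\delta/\eps$, and set
\[
 S_\eps A=E_\eps[\Theta_\eps A]=\sum_ja_ju_j,\qquad a_j(x)=\eps(\Theta_\eps A_j)(\eps x).
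\]
The Fourier transform of $a_j$ is supported in $\overline{D_\delta}$. Any function
$b$ with this property equals its convolution with a fixed Schwartz function,
whence $\|b\|_{X^p}\le C\|b\|_p$. Scaling and Sobolev's inequality give
\begin{equation}\label{S}
 \|a_j\|_{X^p}+\|S_\eps A\|_{X^p}\le C\eps^{1-2/p}\|A\|\quad(p=2,6),\qquad
 \|\nabla a_j\|_{X^2}\le C\eps\|A\| .
\end{equation}
We also have $\|(1-\Theta_\eps)A\|_2\le C\eps\|A\|$ and
$\|E_\eps[B]\|_V\le C(\|B\|_2+\eps\|\nabla B\|_2)$. Hence
\begin{equation}\label{cut}
 \|S_\eps A-E_\eps[A]\|_V\le C\eps\|A\| .
\end{equation}
Let $S_\eps^*:L^2\to\CH$ be the adjoint of $S_\eps$, and put
$c_\eps=-\Omega\omega_*/(2\eps^2)$.

\begin{lemma}\label{Lres}
For small $\eps$,
\[
 \omega^2(L-\omega^2\eta)^{-1}=c_\eps S_\eps S_\eps^*+T_\eps ,
\]
where $T_\eps$ is self-adjoint on $L^2$, commutes with lattice translations, and
satisfies
\[
 \|T_\eps f\|_2\le C\eps^{-1}\|f\|_2,\qquad
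 \|T_\eps f\|_V+\|T_\eps f\|_{X^2}\le C\eps^{-1}\|f\|_{X^2}.
\]
\end{lemma}

\begin{proof}
We compare the Bloch fibers of the two self-adjoint operators. Outside the discs
the resolvent is $O(1)$ by (A1), and $S_\eps S_\eps^*$ vanishes. At $k=k_*+\ell$ with
$|\ell|<\delta$, the Bloch transform of $S_\eps A$ is
$\eps^{-1}\sum_j\hat A_j(\ell/\eps)p_j$, where the sum runs over $k^{(j)}=k_*$. So
the fiber of $c_\eps S_\eps S_\eps^*$ is
\[
 f\mapsto-\frac{\Omega\omega_*}2\sum_{i,j}p_i\big[(\eps^2-\Omega q(\ell))^{-1}\big]_{ij}\ip f{p_j}_{L^2(U)} .
\]
Up to an $O(1)$ contribution from the rest of the spectrum, the fiber of
$\omega^2(L-\omega^2\eta)^{-1}$ is
\[
 f\mapsto\sum_{i,j}p_i(k)\big[\omega^2(W(k)^2-\omega^2)^{-1}\big]_{ij}\ip f{p_j(k)}_{L^2(U)} .
\]
Here
\[
 \omega^2(W^2-\omega^2)^{-1}=\tfrac\omega2(W-\omega)^{-1}-\tfrac\omega2(W+\omega)^{-1},\qquad
 W-\omega=-\Omega\big(\eps^2-\Omega(W-\omega_*)\big).
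\]
By \eqref{q} and $p_j(k)=p_j+O(|\ell|)$, the two fibers differ in norm by at most
\[
 C\Big(1+\frac{|\ell|}{\eps^2+|\ell|^2}+\frac{|\ell|^3}{(\eps^2+|\ell|^2)^2}\Big)\le\frac C\eps .
\]
This proves the $L^2$ bound.

Now let $w=T_\eps f$ and $A=S_\eps^*f$, so that $\|A\|\le C\|f\|_2$. Since
$Lu_j=\omega_*^2\eta u_j$,
\[
 (L-\omega^2\eta)w=\omega^2f-c_\eps\sum_j\Big[(\omega_*^2-\omega^2)\eta a_ju_j
 +\nabla a_j\times(\nabla'\times u_j)+\nabla'\times(\nabla a_j\times u_j)\Big].
\]
The second bound follows from \eqref{S} and Lemma~\ref{Lreg}.
\end{proof}

\subsection{Reduction to a perturbed CME action}

\begin{lemma}\label{Lav}
The quartic form $\Phi^0_\eps(A)=c_\eps\int\chi F(S_\eps A)\,dx$ satisfies
$|\Phi^0_\eps(A)-\Phi_0(A)|\le C\eps\|A\|^4$.
\end{lemma}

\begin{proof}
In the variable $y=\eps x$, $\Phi_\eps^0(A)$ is a finite sum of integrals
$\int g(y/\eps)b(y)\,dy$. Here $b$ is a product of four components of $\Theta_\eps A$
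or their conjugates, so $\|\nabla b\|_1\le C\|A\|^4$. The function $g$ is bounded
and satisfies $g(x+R)=e^{\ri k\cdot R}g(x)$ on $\Lambda$ for some $k$.

If $k\in\Lambda^*$, Poincar\'e's inequality on the cells $\eps(U+R)$ lets us replace
$g$ by its mean, with error $C\eps\|\nabla b\|_1$. Otherwise the mean is zero, and
we fix $R\in\Lambda$ with $e^{\ri k\cdot R}\ne1$. A shift by $\eps R$ then gives
\[
 |1-e^{\ri k\cdot R}|\,\Big|\int g(y/\eps)b(y)\,dy\Big|\le\eps|R|\,\|g\|_\infty\|\nabla b\|_1 .
\]
Thus $\Phi^0_\eps(A)=\Phi_0(\Theta_\eps A)+O(\eps)\|A\|^4$. Finally,
$|\Phi_0(\Theta_\eps A)-\Phi_0(A)|\le C\|(1-\Theta_\eps)A\|_2\|A\|^3$ by H\"older's
inequality and $H^1\subset L^6$.
\end{proof}

By polarization, the corresponding estimates hold for the derivatives of
$\Phi_\eps^0-\Phi_0$. For $R\in\Lambda$ define the isometry
\[
 \sigma_RA=g_RA(\cdot+\eps R),\qquad g_R=\operatorname{diag}\big(e^{\ri k^{(j)}\cdot R}\big).
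\]
It satisfies $S_\eps\sigma_RA=(S_\eps A)(\cdot+R)$.

\begin{lemma}\label{Lred}
Fix $\rho>0$. For small $\eps$ there is a smooth functional
$\CJ_\eps=\frac12\|\cdot\|^2-\Phi_\eps$ on the ball $\|A\|<\rho$ with the following
properties.
\begin{itemize}
\item[\rm(a)] $\Phi_\eps(0)=0$, $\Phi_\eps'(0)=0$ and
$\|\Phi_\eps''(A)-\Phi_0''(A)\|\le C\eps$.
\item[\rm(b)] $\CJ_\eps\circ\sigma_R=\CJ_\eps$, and $\CJ_\eps'$ is sequentially weakly
continuous.
\item[\rm(c)] Each critical point $A\ne0$ yields a gap soliton $E$ with
\eqref{size} and $\|E-E_\eps[A]\|_V\le C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the equation
\begin{equation}\label{fix}
 w=T_\eps P(S_\eps A+w),\qquad \|w\|_{X^2}\le\eps^{2/3}.
\end{equation}
On this ball $E=S_\eps A+w$ satisfies $\|E\|_{X^6}\le C\eps^{2/3}$. By \eqref{alg}
and Lemma~\ref{Lres}, the right hand side has norm at most $C\eps$ and Lipschitz
constant at most $C\eps^{1/3}$ in $w$. So there is a unique solution $w(A)$, and it
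is smooth in $A$. Differentiation gives $w'B=T_\eps P'(E)(S_\eps B+w'B)$. Hence
\begin{equation}\label{w}
 \|P(E)\|_{X^2}\le C\eps^2,\qquad \|w\|_V+\|w\|_{X^2}\le C\eps,\qquad
 \|w'B\|_{X^2}\le C\eps\|B\| .
\end{equation}
Define
\[
 \Phi_\eps(A)=c_\eps\Big(\int\chi F(E)\,dx-\tfrac12\ip{P(E)}{T_\eps P(E)}\Big).
\]
Since $T_\eps$ is self-adjoint, the last term has derivative
$-\re\ip{P(E)}{w'B}$. Therefore
\begin{equation}\label{dPhi}
 \Phi_\eps'(A)B=c_\eps\re\ip{P(E)}{S_\eps B}.
\end{equation}

(a) We have $w(0)=0$ and
\[
 \Phi_\eps''(A)[B_1,B_2]=c_\eps\re\ip{P'(E)(S_\eps B_1+w'B_1)}{S_\eps B_2}.
\]
Let $B_1,B_2$ be unit vectors. This expression differs from
$(\Phi^0_\eps)''(A)[B_1,B_2]$ by $c_\eps$ times integrals of products of four fields.
In each product one factor is $w$ or $w'B_1$, which is $O(\eps)$ in $L^2$. The other
three are $O(\eps^{2/3})$ in $L^6$. The difference is thus $O(\eps)$, and
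Lemma~\ref{Lav} gives (a).

(b) Invariance follows from uniqueness in \eqref{fix}. Let $A_n\rightharpoonup A$
in the ball. By the Arzel\`a--Ascoli theorem on each piece, along a subsequence
$S_\eps A_n\to S_\eps A$ and $w(A_n)\to w$ locally uniformly, with
$\|w\|_{X^2}\le\eps^{2/3}$. Then $P(S_\eps A_n+w(A_n))\rightharpoonup P(S_\eps A+w)$ in
$L^2$. So $w$ solves \eqref{fix} and equals $w(A)$. Now use \eqref{dPhi}.

(c) At a critical point $A=c_\eps S_\eps^*P(E)$, so $E\ne0$. By Lemma~\ref{Lres},
$E=\omega^2(L-\omega^2\eta)^{-1}P(E)$, which is \eqref{maxw}. The error bound follows
from \eqref{cut} and \eqref{w}. Moreover $|(A,B)|\le C\|B\|_2$ by \eqref{w} and
\eqref{dPhi}, so $A$ is bounded in $H^2$. Thus $\|\Theta_\eps A\|_\infty\le C$, which
together with \eqref{w} gives \eqref{size}. As $E\in X^2$ tends to zero at
infinity, Lemma~\ref{Ldec} applies.
\end{proof}

\subsection{Bifurcation from the edge}

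Assume first that $\Omega\CF(z)<0$ for some $z$. Testing with $A=z\varphi$ for a real
test function $\varphi$ shows that $m_0:=\sup_{\|A\|=1}\Phi_0(A)>0$. Put
$\nu=1/(4m_0)$. Every nonzero solution of \eqref{cme} has $\|A\|^2\ge\nu$. Let $\CG$
be the set of solutions with $\|A\|^2=\nu$, and let
\[
 e(A)=\|\CJ_0'(A)\|+\big|\|A\|^2-\nu\big| .
\]

\begin{lemma}\label{Lloj}
If $e(A_n)\to0$, then after translations a subsequence converges in $\CH$ to an
element of $\CG$. Moreover, there are $C>0$ and $\theta\in(0,1]$ such that
$\dist(A,\CG)\le Ce(A)^\theta$ whenever $e(A)$ is small enough.
\end{lemma}

\begin{proof}
Since $4\Phi_0(A_n)\to\nu$, the norms $\|A_n\|_4$ stay away from zero. By Lions'
lemma, a translated subsequence has a nonzero weak limit $A_0$. It solves
\eqref{cme}, so $\|A_0\|^2\ge\nu$. Hence the convergence is strong and $A_0\in\CG$.

For the second claim we use the finite dimensional reduction of Simon \cite{Si}.
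Fix $A_0\in\CG$. The Hessian $\CJ_0''(A_0)$ is self-adjoint and a compact
perturbation of the identity. Let $\pi$ be the orthogonal projection onto its
finite dimensional kernel. The polynomial map $A\mapsto\nabla\CJ_0(A)+\pi(A-A_0)$ has
an analytic local inverse $\Xi$ with $\Xi(0)=A_0$. For $A$ near $A_0$ and
$\xi=\pi(A-A_0)$ we get $\|A-\Xi(\xi)\|\le Ce(A)$. So the function
\[
 f(\xi)=\|\nabla\CJ_0(\Xi(\xi))\|^2+\big(\|\Xi(\xi)\|^2-\nu\big)^2,
\]
which is real analytic near $0$ in the kernel, satisfies $f(\xi)\le Ce(A)^2$. The
inequality of \L ojasiewicz \cite{Lo} states that
$\dist(\xi,f^{-1}(0))\le Cf(\xi)^{\theta/2}$ near $0$ for some $\theta\in(0,1]$. Since
$\Xi$ maps $f^{-1}(0)$ into $\CG$, the claim holds near $A_0$.

If it failed globally, there would be $A_n$ with $e(A_n)\le1/n$ and
$\dist(A_n,\CG)>n\,e(A_n)^{1/n}$. By translation invariance and the first claim, we
could assume $A_n\to A_0\in\CG$. This contradicts the local estimate.
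\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Apply Lemma~\ref{Lred} with $\rho^2=4\nu$. Let $\zeta$ be a smooth cutoff equal
to $1$ on $[0,2\nu]$ and to $0$ on $[3\nu,\infty)$, and set
\[
 \tilde\CJ_\eps=\CJ_0+\zeta(\|\cdot\|^2)(\CJ_\eps-\CJ_0).
\]
The added term has support in the ball and is $O(\eps)$ in $C^1(\CH)$.

On the sphere $\|A\|^2=\nu$ we have $\tilde\CJ_\eps\ge\nu/4-C\eps$. Take a unit vector
$B$ with $\Phi_0(B)\ge m_0-\eps$. On the ray through $B$ we have
$\tilde\CJ_\eps\le\nu/4+C\eps$, and $\tilde\CJ_\eps\to-\infty$. The mountain pass
theorem gives a Palais--Smale sequence $A_n$ at a level $\nu/4+O(\eps)$. From
\[
 \tilde\CJ_\eps(A)-\tfrac14\tilde\CJ_\eps'(A)A=\tfrac14\|A\|^2+O(\eps)
\]
we see that $A_n$ is bounded and that $\|A_n\|^2=\nu+O(\eps)$ for large $n$. So $A_n$
is a Palais--Smale sequence for $\CJ_\eps$ itself, and $4\Phi_0(A_n)=\nu+O(\eps)$.

By Lions' lemma there are $R_n\in\Lambda$ such that a subsequence of
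$\sigma_{R_n}A_n$ has a weak limit $A^\eps\ne0$. By Lemma~\ref{Lred}(b) it is a
critical point of $\CJ_\eps$, and $\|A^\eps\|^2\le\nu+C\eps$. By Lemma~\ref{Lred}(a),
\[
 \|A^\eps\|^2=\Phi_\eps'(A^\eps)A^\eps\le4m_0\|A^\eps\|^4+C\eps\|A^\eps\|^2,
\]
so $\|A^\eps\|^2\ge\nu-C\eps$. Thus $e(A^\eps)\le C\eps$. By Lemma~\ref{Lloj}, $\CG$ is
nonempty, and so it is the set of ground states. The same lemma gives $A\in\CG$
with $\|A^\eps-A\|\le C\eps^\theta$. Lemma~\ref{Lred}(c) completes the proof.

(ii) Let $E$ be a solution satisfying \eqref{size}. Then
$\|P(E)\|_2\le C\eps^2\|E\|_2$ and $\|E\|_6\le C\eps^{2/3}$. By Lemma~\ref{Lres},
$E=S_\eps A+w$ with
\[
 A=c_\eps S_\eps^*P(E),\qquad \|A\|\le C\|E\|_2\le C,\qquad \|w\|_2\le C\eps\|E\|_2 .
\]
For small $\eps$ this implies $\|E\|_2\le C\|A\|$. We have
$|P(E)-P(S_\eps A)|\le C(|E|^2+|S_\eps A|^2)|w|$. H\"older's inequality, \eqref{S} and
Lemma~\ref{Lav} therefore give
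\[
 \|A\|^2=c_\eps\re\ip{P(E)}{S_\eps A}\le4\Phi_\eps^0(A)+C\eps\|A\|^2
 \le4\Phi_0(A)+C\eps\|A\|^2 .
\]
Since $\Phi_0\le0$, we get $A=0$ for small $\eps$, and hence $E=0$.
\end{proof}

\subsection{Persistence of nondegenerate envelopes}

We follow the perturbation method for critical manifolds of Ambrosetti and
Badiale \cite{AB}. The lattice translations supply the compactness.

\begin{proof}[Proof of Theorem~\ref{T3}]
The group $\Gamma=\mathsf G\times\R^2$ acts isometrically on $\CH$ by
$(g,y)B=gB(\cdot+y)$, and this action preserves $\CJ_0$. By elliptic regularity
$A\in H^s$ for all $s$. Nondegeneracy provides elements $\xi_i$ of the Lie algebra
of $\Gamma$ such that the $e_i=\xi_iA$ form an orthonormal basis of
$\ker\CJ_0''(A)$. The maps $\gamma\mapsto\gamma A$ and $\gamma\mapsto\gamma e_i$ are
smooth.

Take $\rho=2\|A\|$ in Lemma~\ref{Lred}. The Hessian $\CJ_0''(\gamma A)$ is invertible
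on the orthogonal complement of the $\gamma e_i$, uniformly in $\gamma$. By
Lemma~\ref{Lred}(a) and the contraction principle, the system
\[
 \nabla\CJ_\eps(\gamma A+v)=\sum_i\lambda_i\gamma e_i,\qquad (v,\gamma e_i)=0\ \text{ for all }i,
\]
has a unique solution with $v$ in a fixed small ball. It satisfies
$\|v(\gamma)\|\le C\eps$, and it is $C^1$ in $\gamma$ by the implicit function
theorem. Let $\varphi(\gamma)=\CJ_\eps(\gamma A+v(\gamma))$.

The matrices $g_R$ commute with $q$ and preserve $\CF$. A compact Lie group has
finitely many components, so $g_R\in\mathsf G$ for all $R$ in a sublattice of finite
index. For these $R$, uniqueness gives $\varphi(\sigma_R\gamma)=\varphi(\gamma)$.
Hence $\varphi$ attains its minimum at some $\gamma=(g,y)$ with $|y|\le C\eps$.

Differentiate $\varphi$ and the constraints along $t\mapsto\gamma\exp(t\xi_j)$ at
$t=0$. This gives
\[
 0=\sum_i\lambda_i(\gamma e_i,\gamma e_j+\dot v)=\lambda_j-\sum_i\lambda_i(\gamma\xi_je_i,v)
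 =\lambda_j+O(\eps)|\lambda| .
\]
So $\lambda=0$, and $\gamma A+v$ is a nonzero critical point of $\CJ_\eps$. It lies
within $C\eps$ of $gA$, and Lemma~\ref{Lred}(c) applies.

Finally, suppose that the kernel is spanned by $\partial_1A$, $\partial_2A$ and
$\ri A$. For $\xi$ in the Lie algebra of $\mathsf G$ we can write
$\xi A=b\cdot\nabla A+\ri tA$ with real $b$ and $t$. As $\xi$ is skew-Hermitian,
$b\cdot\nabla|A|^2=0$, which forces $b=0$. So $gA$ is a phase multiple of $A$. The
phase can be removed because \eqref{maxw} is gauge invariant.
\end{proof}

\subsection{Examples}

\paragraph{A single Bloch wave ($N=1$).}
The sign condition reads $\Omega I_{1,1,1,1}<0$. When it holds, a linear change of
variables and a rescaling turn \eqref{cme} into $-\Delta A+A=|A|^2A$. The positive
radial solution, the Townes soliton, has a kernel spanned by $\partial_1A$,
$\partial_2A$ and $\ri A$ \cite{We,Kw}. Theorem~\ref{T3} thus gives gap solitons with
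this envelope and error $O(\eps)$, with no symmetry condition on the crystal.

\paragraph{The hexagonal crystal of \cite{DD}.}
Here $\eta=2.1025$ on touching annuli, and $\eta=1$ and $\chi=0$ elsewhere. So (A2)
holds. If $\chi=1$ on the annuli, Theorem~\ref{T1} gives solitons throughout all
gaps.

Near an edge, \cite{DD} takes $\chi=-\Omega$ on the annuli. Suppose that $u_1$
vanished on all of them. Then $\eta u_1=u_1$, so
$(\kappa^2-\Delta)u_1=\omega_*^2u_1$ on $\R^2$, and analyticity would give $u_1=0$.
Hence $\Omega\CF(1,0,\dots,0)<0$. Theorem~\ref{T2}(i) therefore applies at every edge
satisfying (A1), whether focusing or defocusing. It is not necessary to decide
whether the edge eigenvalue is simple, a question left open in \cite{DD} for the
two lowest edges.

\paragraph{A double edge ($N=2$).}
Let $\eta=1$ and let $\chi$ satisfy (A2). Then (A1) holds at $\omega_*=|\kappa|$ with
$\Omega=-1$, $k^{(1)}=k^{(2)}=0$, $u_1=(1,0,0)$, $u_2=(0,1,0)$ and
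$q(\ell)=|\ell|^2/(2|\kappa|)$. We find
\[
 \CF(z)=\tfrac12|\kappa|\,F(z_1,z_2,0)\int_U\chi\,dx .
\]
Solitons of size \eqref{size} therefore exist for all small $\eps$ if and only if
$\int_U\chi>0$, however $\chi$ changes sign.

\section{Conclusions}

For focusing Kerr media we have proved the existence of gap solitons in all
spectral gaps, as expected in \cite{DD,DR}. The proof covers rough coefficients
and 3D crystals. Near a gap edge of a piecewise H\"older 2D crystal, the CME
approximation now follows from the band condition (A1) and a sharp sign
condition. Both can be read off from the Bloch bands and Bloch waves.

Some limits remain. We have not verified (A1) analytically for the crystal of
\cite{DD}. The exponent $\theta$ in Theorem~\ref{T2} is not explicit, and we do not
claim that the solitons of that theorem have least action. Our method needs a
nonlinearity with a potential, whereas \cite{DR} allows general susceptibility
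tensors and, for its smoother media, measures the error in $H^2$. Stability and
the effect of higher harmonics are not addressed.

\end{document}
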